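# Singular Varieties and Symbolic Powers for Spinor Ansätze at All Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ansatz construction of De Laurentis and Page constrains the numerator of an amplitude coefficient by its order of vanishing on the branches where two poles meet. It requires primary decompositions and symbolic powers, which have so far been computed one kinematic configuration at a time. We determine both in closed form for every number $n\ge 6$ of massless particles and every pair of denominators among $\langle ab\rangle$, $[ab]$, $s_K$ and $\langle i|K|j]$. Every such pair generates a radical ideal. Up to parity, its primes belong to five standard families, apart from at most one further prime, which we also give explicitly. For $n\ge7$, all symbolic powers of these primes are ordinary powers. For $n=6$ the same holds outside one permutation orbit, for which we prove the corresponding statement in the bracket ring. For these denominators the Ansatz can therefore be built at any multiplicity by linear algebra alone.

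## 1 Introduction

Rational coefficients of multi-loop amplitudes are now routinely reconstructed from evaluations over finite fields [2]. The cost is governed by the size of the Ansatz, which grows quickly with the number of particles. Building on Ref. [3], De Laurentis and Page [1] reduced this size using codimension-two singular varieties. For each pair of denominator factors, they decompose the ideal of the pair and measure $p$-adically the order of vanishing of the numerator on each branch. The numerator then lies in the corresponding symbolic powers. They carried out this program at five points, using Gröbner bases.

The algebraic input has since been extended to particular seven-point ideals [4] and to five-point one-mass kinematics [5]. Most recently, De Laurentis and Tai [6] improved the algorithms and obtained further decompositions for five-point massless and one-mass kinematics. They report that general-purpose algorithms often fail to finish on such ideals. Bivariate slices offer another route to partial fractions [7]. All of these are calculations at fixed multiplicity.

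Less is known for arbitrary $n$. The physical pole divisors were studied in Ref. [8], and the spinor-helicity variety was described as a flag variety in Ref. [9]. Mai and Zhang [10] use the stratification by the rank of $\lambda$, as we do, to treat single brackets and the ideals $(\langle ab\rangle,[ab])$ with their powers.

In this work, we solve both algebraic steps of Ref. [1] for all $n\ge6$. We cover every type of denominator used there, together with multi-particle invariants and the chains $\langle i|K|j]$. The main observation is that, at fixed $\lambda$, each denominator other than an angle bracket is a $2\times2$ determinant. Comparing this description with its parity conjugate accounts for every branch. The symbolic powers then follow from classical results on perfect ideals and linkage [11–13]. Particular low-multiplicity instances of our formulas occur in Refs. [1, 4–6], and we claim no novelty for those.

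This article is organized as follows. Section 2 states the results, and Section 3 develops the determinantal description. Sections 4 and 5 establish the decompositions and the symbolic powers. Section 6 applies them to the Ansatz, and Section 7 concludes. Two technical arguments are given in the appendices.

## 2 Spinor Space and Its Singular Ideals

We fix $n\geq6$ and work in
$$R=\mathbb C[\lambda,\tilde\lambda]\Big/\Big(\sum_{k=1}^n\lambda_k\tilde\lambda_k\Big),$$
with variety $X_n$. Ideals are written with round brackets, and a bar denotes parity, $\lambda\leftrightarrow\tilde\lambda$. The **bracket ring** $\mathcal R$ is the subring of $SL_2\times SL_2$ invariants. The **symbolic power** $P^{(m)}$ of a prime $P$ is the $P$-primary component of $P^m$.

For $r\ge3$, the strata of $X_r$ on which $\lambda$ has rank $2,1,0$ have dimensions $4r-4$, $3r-1$ and $2r$. Thus $\dim X_r=4r-4$, and for $r\ge4$ the ring is a Cohen–Macaulay domain. We use the following standard facts about $R$ [11].

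- If a height-two ideal $I$ has two generators, then $R/I^m$ is Cohen–Macaulay. In particular $I^m$ is **unmixed**: all its associated primes have height two.
- If the maximal minors of a $t\times(t+1)$ matrix generate a proper ideal of height at least two, that ideal is unmixed of height two and is presented by the matrix (Hilbert–Burch).

### 2.1 Denominators

For a set $K$ of labels, write $K+i$ and $K-i$ for adding and removing a label, and put
$$\langle i|K|=\sum_{k\in K}\langle ik\rangle\tilde\lambda_k,\qquad s_K=\sum_{a<b\in K}\langle ab\rangle[ba].$$
The set $\mathcal D$ of denominators consists of the following elements, taken up to sign:

- the brackets $\langle ab\rangle$ and $[ab]$;
- the invariants $s_K=s_{K^c}$ with $|K|,|K^c|\ge3$;
- the **chains** $\langle i|K|j]=-\langle i|K'|j]$, where $K\sqcup K'$ is the set of labels other than $i,j$, and $|K|,|K'|\ge2$. We allow $i=j$.

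Including $i$ or $j$ in $K$ does not change a chain. We set $\sigma_K=[ab]$ if $K=\{a,b\}$, and $\sigma_K=s_K$ if $|K|\ge3$.

### 2.2 The Classification

The **standard primes** are the ideals in Table 1 and their parity conjugates. A symbol in the last column is counted only when it belongs to $\mathcal D$.

| Ideal | Generators | Elements of $\mathcal D$ that it contains |
|---|---|---|
| $S_j$ | $\tilde\lambda_j$ | all $[jb]$ and all $\langle i\vert K\vert j]$ |
| $T_{abc}$ | $[ab],[ac],[bc]$ | $[ab]$, $s_{abc}$, all $\langle i\vert a{+}b\vert c]$, and permutations of $a,b,c$ |
| $W_{i,K}$ | $\langle i\vert K\vert,\ \sigma_K$ | $\sigma_K$, $\sigma_{K'}$, and $\langle i\vert K\vert j]$ for all $j$ |
| $C_{ab,i,K}$ | $[ab],\langle i\vert K\vert a],\langle i\vert K\vert b]$ | $[ab]$, $\langle i\vert K\vert a]$, $\langle i\vert K{+}b\vert a]$, and $a\leftrightarrow b$ |
| $B_{ab,cd}$ | $\langle ab\rangle,[cd]$ | $\langle ab\rangle$, $[cd]$, $\langle a\vert b{+}c\vert d]$, and $a\leftrightarrow b$, $c\leftrightarrow d$ |

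*Table 1. For $W$, the sets $K,K'$ partition the labels other than $i$, with $2\le|K|\le|K'|$, and $W_{i,K'}:=W_{i,K}$. For $C$, they partition the labels other than $a,b,i$, with $|K|,|K'|\ge2$, and $i$ may equal $a$ or $b$. For $B$, the two pairs may overlap.*

For distinct $D,D'\in\mathcal D$, put $I=(D,D')$. Let $\Sigma$ be the set of standard primes containing both $D$ and $D'$. We also define
$$\xi=\langle ka\rangle\,\langle i|a{+}b|+\langle ia\rangle\langle kc\rangle\,\tilde\lambda_c ,$$
which generalizes a generator of the five-point prime $P_9$ of Ref. [1].

| Row | $D,\ D'$ | $\Sigma$ | Further prime $P$ |
|---|---|---|---|
| 0 | any | $\emptyset$ | $I$ |
| 1 | $\langle a\vert b{+}c\vert d],\ \langle b\vert a{+}d\vert c]$ | $B_{ab,cd}$ | $I+(s_{ac}-s_{bd})$ |
| 2 | $\langle i\vert K\vert j],\ \langle k\vert L\vert j]$, $i\ne k$ | $S_j$ | $I+(\langle i\vert K\vert L\vert k\rangle)$ |
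| 3 | $\langle i\vert K\vert j],\ \langle i\vert L\vert j]$ | $S_j,\ \bar S_i$ | $I+(\langle i\vert K\vert L\vert i\rangle,[j\vert K\vert L\vert j])$ |
| 4 | $\langle i\vert a{+}b\vert c],\ \langle k\vert a{+}c\vert b]$, $i\ne k$ | $T_{abc}$ | $I+(\xi)$ |
| 5 | as in row 4, with $i=c$, $k=b$ | $T_{abc},\ \bar T_{abc}$ | $I+(\xi,\bar\xi)$ |
| 6 | $n=6$: $\langle4\vert2{+}3\vert1],\ \langle5\vert1{+}3\vert2]$ | $T_{123},\ \bar T_{456}$ | $(I+(\xi)):\langle45\rangle$ |

*Table 2. Rows are understood up to parity and relabeling. In row 6, $(a,b,c,i,k)=(3,2,1,4,5)$.*

**Theorem 1.** *The standard primes are prime of height two, and the last column of Table 1 is complete. Every ideal $I=(D,D')$ is radical of height two. If the pair and its set $\Sigma$ match a row of Table 2, then $P$ is prime and $I=P\cap\bigcap_{Q\in\Sigma}Q$. Otherwise $I=\bigcap_{Q\in\Sigma}Q$.*

**Theorem 2.** *Every prime $P$ in Theorem 1 other than that of row 6 satisfies $P^{(m)}=P^m$ for all $m$. In row 6,*
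$$P^{(m)}=(I+(\xi))^m:\langle45\rangle^m,\qquad P^{(m)}\cap\mathcal R=\big(\langle4|2{+}3|1],\ \langle5|1{+}3|2],\ \langle3|2{+}4|6]\big)_{\mathcal R}^{\,m}.$$

For example, at six points Table 1 gives
$$\big(\langle1|2{+}3|4],\langle2|1{+}3|4]\big)=S_4\cap T_{456}\cap\bar W_{4,\{5,6\}}\cap\bar T_{123}\cap B_{12,34}.$$

## 3 Denominators as Determinants

Let $U$ be the space of rank-two matrices $\lambda$, and let $X^\circ\subset X_n$ be its preimage. The complement of $X^\circ$ has codimension $n-3\ge3$, so every subvariety of codimension two meets $X^\circ$.

We regard $v\in\mathbb C^n$ as a function on the labels and put $|v]=\sum_k v(k)\tilde\lambda_k$. Let $\Lambda$ be the plane of functions $k\mapsto\langle\nu k\rangle$, with $\nu\in\mathbb C^2$. Momentum conservation says that $|v]=0$ for $v\in\Lambda$. Thus $X^\circ\to U$ is a vector bundle with fibre $\mathrm{Hom}(\mathbb C^n/\Lambda,\mathbb C^2)$.

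Let $u_{i,K}$ equal $\langle ik\rangle$ for $k\in K$ and zero elsewhere, so that $|u_{i,K}]=\langle i|K|$. Write $e_j$ for the unit vectors, $\mathbb C^F$ for the functions supported on $F$, and $1_K$ for the indicator function of $K$. Each denominator other than an angle bracket is a determinant $[vw]$. The associated space $A_D=\Lambda+\mathbb Cv+\mathbb Cw$ is
$$A_{\sigma_K}=\Lambda+1_K\Lambda,\qquad A_{\langle i|K|j]}=\Lambda+\mathbb Cu_{i,K}+\mathbb Ce_j .$$
If $\dim A_D=4$, then $D$ is an irreducible quadric of rank four on the fibre. Two such quadrics are proportional exactly when their spaces agree. If $\dim A_D<4$, then $D$ vanishes on the fibre, and we call it **degenerate**. For the rest of this section, denominators are not angle brackets.

### 3.1 Degeneration

Write $\lambda_L$ for the spinors with labels in $L$. The condition $\operatorname{rk}\lambda_L\le1$ has codimension $|L|-1$.

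**Lemma 1.** *Let $K,K',F$ be disjoint sets which, together with $i\notin K\cup K'$, cover all labels. If $u_{i,K}\in\Lambda+\mathbb C^F$, then one of the following holds:*

- *$\lambda_i=0$;*
- *$\operatorname{rk}\lambda_{K+i}\le1$ or $\operatorname{rk}\lambda_{K'+i}\le1$;*
- *$i\in F$, and both $\lambda_K$ and $\lambda_{K'}$ have rank at most one.*

*Every denominator is nondegenerate in codimension one. The only degeneration loci of codimension two are $\lambda_i=0$, for $\langle i|K|j]$, and $\operatorname{rk}\lambda_{\{a,b,c\}}\le1$, for $s_{abc}$ and $\langle a|b{+}c|j]$.*

*Proof.* Suppose $u_{i,K}(k)=\langle\nu k\rangle$ off $F$. The spinors in $K$ have zero bracket with $\lambda_i-\nu$, and those in $K'$ have zero bracket with $\nu$. If $i\notin F$, also $\langle\nu i\rangle=0$. The cases $\nu=0$, $\nu=\lambda_i$ and $\nu\ne0,\lambda_i$ give the first assertion.

A chain degenerates when $e_j\in\Lambda$, which has codimension $n-2$, or when the first assertion applies with $F=\{j\}$. Its last alternative then has codimension $n-3$. Finally, $s_K$ degenerates when $\lambda_K$ or $\lambda_{K^c}$ has rank at most one. A square bracket degenerates when the other $n-2$ spinors do. ∎

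### 3.2 Points and Lines

When no $\lambda_k$ vanishes, we change basis and rescale so that $\lambda_k=(1,z_k)$. Then $\Lambda$ consists of the affine functions of $z$.

Call $K,K'$ the **blocks** of $D$, with $K'=K^c$ for $\sigma_K$. A function $f$ lies in $A_D$ exactly when it agrees with an affine function $\ell$ on $K$ and an affine function $\ell'$ on $K'$, subject to one further condition for a chain $\langle i|K|j]$. That condition is $\ell(z_i)=\ell'(z_i)$, with common value $f(i)$ if $i\ne j$. The value $f(j)$ is unrestricted, and we call $j$ the **free label**.

**Lemma 2.** *Suppose the $z_k$ are distinct, except possibly for $z_a=z_b$. Then $e_c\in A_D$ only in the following cases:*

- *$D$ is a square bracket containing $c$, or a chain with free label $c$;*
- *$z_a=z_b$, and $D$ is $s_{abc}$ or $\langle a|b{+}c|j]$, up to $a\leftrightarrow b$.*

*If all $z_k$ are distinct, then $A_D$ determines $D$.*

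*Proof.* For $\sigma_K$, the other labels in the block of $c$ must share one value of $z$. This gives the stated cases.

For a chain, $c=i\neq j$ would force both blocks to be $\{a,b\}$. So let $c\in K$. Then $\ell\ne0$ vanishes on $K-c$, and $\ell'$ vanishes on $K'$. If $\ell'\neq0$, then $K'=\{a,b\}$ and $|K|=2$. Since $n\ge6$, we have $i\ne j$, and hence $\ell'(z_i)=0$, which is impossible. Thus $\ell'=0$, and $\ell$ vanishes at $z_i$. This gives $K=\{b,c\}$ and $i=a$, up to $a\leftrightarrow b$.

For distinct $z_k$, the space $A_D$ contains zero, one or two unit vectors according as $D$ is an invariant, a chain or a bracket. These identify the bracket or the free label. Next consider the triples on which every $f\in A_D$ is affine. Testing with $1_K$, or with $u_{i,K}$ and $e_j$, shows that they are the triples inside a block. Here $i$ is adjoined to both blocks of a chain with $i\ne j$. At least one block has three elements, so these triples determine the remaining data. ∎

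Lemmas 1 and 2 show that the elements of $\mathcal D$ generate distinct prime ideals. For angle brackets this follows by pulling back from $U$. Hence $I$ is unmixed of height two.

### 3.3 Linked Pairs

Call a prime **$\lambda$-dominant** if its variety dominates $U$. We identify such a prime with its restriction to the generic fibre.

If $A_D\cap A_{D'}=\Lambda$ generically, the two determinants involve disjoint variables and generate a prime ideal on that fibre. Otherwise we call the pair **linked**. Then $A_D\cap A_{D'}=\Lambda+\mathbb Cv$, and $M=A_D+A_{D'}$ has dimension five. On the generic fibre,
$$([vw],[vw'])=Z(v)\cap Y(M),\qquad Z(v)=(\,|v]\,),\quad Y(M)=([vw],[vw'],[ww']),\tag{1}$$
and both factors are prime. A denominator $E$ lies in $Z(v)$ exactly when $v\in A_E$, and in $Y(M)$ exactly when $A_E\subset M$.

**Lemma 3.** *The linked pairs are exactly the following.*

*(a) Both denominators are listed for $S_j$ in Table 1. Then $v=e_j$.*

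*(b) $D=\langle i|a{+}b|c]$ and $D'=\langle k|a{+}c|b]$, with $i\ne k$. Then $M=\Lambda+\mathbb C^{\{a,b,c\}}$ and $v=u_{i,\{a,b\}}+\gamma e_c$, with $\gamma\ne0$.*

*(c) Both are listed for $W_{i,K}$. Then $v=u_{i,K}$.*

*Proof.* These pairs are visibly linked. Conversely, take generic $z$ and a non-affine $f\in A_D\cap A_{D'}$. If $f$ is a multiple of a unit vector modulo $\Lambda$, or the denominators are chains with the same free label, we are in case (a). Exclude these possibilities.

The lines $\ell,\ell'$ of $f$ for $D$ are then distinct, as are its lines $m,m'$ for $D'$. Let $L,L'$ be the blocks of $D'$. When the denominators are chains, write $D=\langle i|K|j]$ and $D'=\langle k|L|l]$.

*Two common lines.* Every point of the graph of $f$ lies on $\ell$ or $\ell'$. If these do not cross above one of the $z$'s, neither denominator is a chain and their blocks agree, so $D=D'$. Hence they cross above some $z_i$, and $f$ is a multiple of some $u_{i,N}$ modulo $\Lambda$. Both $N$ and its complement among the labels other than $i$ have at least two elements, since we excluded unit vectors. Each denominator has these two blocks, apart from the placement of $i$ and of its free label. A chain must have angle label $i$. This is case (c).

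*One common line.* Subtract it, so that $\ell'=m'=0$. Since $\ell\ne m$, the set $K\cap L$ has at most one element. The support of $f$ lies in the union of $K\cap L$ and the free labels.

As $f$ is not a multiple of a unit vector, one denominator, say $D$, is a chain. Its line $\ell$ vanishes only at $z_i$, so $K$ lies in the support. This forces $D'$ to be a chain and $K=\{a,l\}$. By symmetry, $L=\{a,j\}$. If $i=k$, then $\ell$ and $m$ agree at $z_i$ and $z_a$, which is impossible. Since $f(j)=m(z_j)\ne0$, we obtain case (b).

*No common line.* Every label that is not free gives one of the four crossings of $\ell,\ell'$ with $m,m'$. Thus $n=6$, both denominators are chains, and the crossings are four distinct labels,
$$p:\ \ell=m,\qquad q:\ \ell=m',\qquad r:\ \ell'=m,\qquad s:\ \ell'=m'.$$
Neither $i$ nor $k$ is among them, since such a label would lie on three lines. Write $\ell-\ell'=\alpha(z-z_i)$, $m-m'=\beta(z-z_k)$ and $\ell-m=\gamma(z-z_p)$, with $\gamma\neq0$. Eliminating $\alpha$ and $\beta$ from the conditions at $q,r,s$ gives
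$$z_s-z_p=\frac{(z_r-z_p)(z_s-z_i)}{z_r-z_i}+\frac{(z_q-z_p)(z_s-z_k)}{z_q-z_k}.$$
This is not an identity, as setting $z_s=z_r$ shows. It therefore fails for generic $z$. ∎

## 4 Geometry of Singular Varieties

For two brackets of the same kind, the decomposition is pulled back from a polynomial ring: $([ab],[cd])$ is prime for disjoint pairs, and $([ab],[ac])=S_a\cap T_{abc}$. In this section we otherwise exclude such pairs.

### 4.1 The Standard Primes

The quotient by $S_j$ is a polynomial ring over the $(n-1)$-point ring, so $S_j$ is prime. The ideals $T$, $C$ and $W$ are generated by the maximal minors of $2\times3$ matrices:

- for $T_{abc}$, the columns are $\tilde\lambda_a,\tilde\lambda_b,\tilde\lambda_c$;
- for $C_{ab,i,K}$, they are $\tilde\lambda_a,\tilde\lambda_b,\langle i|K|$;
- for $W_{i,K}$ with $|K|\ge3$, they are $\lambda_i$ and the two columns of $p_K=\sum_{k\in K}\lambda_k\tilde\lambda_k$;
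- for $W_{i,\{a,b\}}$, the rows are $(\tilde\lambda_a,\langle ib\rangle)$ and $(\tilde\lambda_b,-\langle ia\rangle)$.

Each ideal contains two distinct denominators, so it is unmixed of height two. The ideal $T$ is prime, being the pullback of a prime ideal in the variables $\tilde\lambda$.

The ideals $W$ and $C$ are prime on the generic fibre, so it suffices to exclude other components. For $W$, such a component requires $u_{i,K}\in\Lambda$ together with degeneration of $\sigma_K$. By Lemma 1 this has codimension at least three. For $C$, the fibre has codimension one only over a locus of codimension at least two. It has codimension zero only where $[ab]$ degenerates, which has codimension at least three. Hence both ideals are prime.

Finally, $B_{ab,cd}$ is prime because $[cd]$ is an irreducible quadric over the generic point of $\langle ab\rangle=0$ and never degenerates in codimension two.

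In the notation of Eq. (1),
$$\begin{gathered}S_j=Z(e_j),\qquad W_{i,K}=Z(u_{i,K}),\qquad T_{abc}=Y(\Lambda+\mathbb C^{\{a,b,c\}}),\\ C_{ab,i,K}=Y(\Lambda+\mathbb C^{\{a,b\}}+\mathbb Cu_{i,K}),\qquad \bar W_{j,L}=Y(\Lambda+1_L\Lambda+\mathbb Ce_j),\end{gathered}\tag{2}$$
where the last identity assumes that both blocks have at least three elements.

**Pairs with standard components.** We will use the following observation.

$(*)$ *If a linked pair is of type (c), or contains a square bracket, both of its $\lambda$-dominant components are standard.*

Indeed, $Z(v)$ is then $S$ or $W$, and there are two possibilities for $M$.

- For two chains of type (c), or a square bracket and a chain of type (a), we have $M=\Lambda+\mathbb C^{\{a,b\}}+\mathbb Cu_{i,K}$. Remove $a,b$ from the blocks. If both remainders have at least two elements, $Y(M)$ is a $C$. Otherwise one remainder is a single label, and $Y(M)$ is a $T$.
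- For a pair of type (c) involving some $\sigma_K$, we have $M=\Lambda+1_L\Lambda+\mathbb Ce_j$. Here $L=K-j$, and $j$ is the free label of the chain, or $j=i$ for the pair $\sigma_K,\sigma_{K'}$. Both blocks have at least two elements. If one has exactly two, $Y(M)$ is a $T$. Otherwise it is a $\bar W$.

**Completeness of Table 1.** The listed elements clearly belong to the respective ideals. For $S$ and $T$, completeness is the parity conjugate of Lemma 1.

If $E\in W_{i,K}$ differs from $\langle i|K|i]$, the two are linked with common vector $u_{i,K}$. Types (a) and (b) would give a common vector with a nonzero $e_i$ term. So the type is (c), and $E$ is listed.

Let $E\in C_{ab,i,K}=Y(M)$, with $E\ne[ab]$. This $M$ contains no third unit vector $e_c$. Indeed, after deleting $a,b,c$, the function $u_{i,K}$ is still not affine. Hence the link between $E$ and $[ab]$ is of type (a), and $E$ is a chain with free label $a$, say. It is also linked to $\langle i|K|b]$, and this link can only be of type (c). Therefore $E=\langle i|K|a]$ or $E=\langle i|K{+}b|a]$.

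A denominator $E\neq\langle ab\rangle$ lies in $B_{ab,cd}$ exactly when $A_E=A_{[cd]}$ at the generic point of $z_a=z_b$. Then $A_E$ contains $e_c$ and $e_d$, and Lemma 2 gives the list.

### 4.2 Radicality

Let $V$ be a component of $V(I)$. Its image in $U$ has codimension at most two.

- In codimension two, $V$ contains whole fibres. By Lemma 1 it is $V(\bar S)$ or $V(\bar T)$, and so is $\tilde\lambda$-dominant.
- In codimension one, either a denominator is an angle bracket or the two quadrics are proportional over the image. By Lemma 2, some $\langle ab\rangle$ vanishes on $V$.

Applying this also to the parity conjugate gives the following statement.

$(**)$ *Every minimal prime of $I$ is $\lambda$-dominant, $\tilde\lambda$-dominant, or of type $B$.*

The ideal $I$ is reduced at the dominant primes by Section 3.3. At $B=B_{ab,cd}$, expand both denominators in $\langle ab\rangle$ and $[cd]$. For example,
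$$\langle a|b{+}c|d]=[bd]\,\langle ab\rangle+\langle ac\rangle\,[cd].$$
It suffices that the determinant of the coefficients does not lie in $B$. If one denominator is a bracket, this determinant is $\pm1$ or a bracket outside $B$. For two chains, the labels $a,b,c,d$ are distinct. By symmetry we may take $D=\langle a|b{+}c|d]$, and the possibilities are:

| $D'$ | Determinant, up to sign |
|---|---|
| $\langle b\vert a{+}c\vert d]$ | $\langle c\vert a{+}b\vert d]$ |
| $\langle a\vert b{+}d\vert c]$ | $\langle a\vert c{+}d\vert b]$ |
| $\langle b\vert a{+}d\vert c]$ | $s_{ac}-s_{bd}$ |

The first two determinants are outside $B$ by Table 1. For the third, take a generic point of $V(B)$, with $\lambda_b=t\lambda_a$. The shift
$$\tilde\lambda_a\to\tilde\lambda_a+t\eta,\qquad\tilde\lambda_b\to\tilde\lambda_b-\eta$$
preserves $V(B)$. It changes $s_{ac}-s_{bd}$ by $t\langle a|c{+}d|\eta]$, which is nonzero for $\eta=\tilde\lambda_b$.

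Thus $I$ is generically reduced. Being unmixed, it is radical.

### 4.3 The Further Prime

Let $P$ be a non-standard minimal prime of $I$. By $(**)$ and parity, we may assume that it is $\lambda$-dominant.

**Dominance on one side.** Suppose $P$ is not $\tilde\lambda$-dominant. By Section 4.2 it contains some $[ab]$. Choose $D\ne[ab]$ from the pair. By $(*)$, $D$ and $[ab]$ are not linked, so they generate $P$ on the generic fibre.

On that fibre $D'=\alpha[ab]+\beta D$. This quadric has rank eight unless $\alpha\beta=0$, so $D'=[ab]$. The ideal $([ab],D)$ has no $\tilde\lambda$-dominant component. It also has no component of type $B$, because the chains in such a prime are linked to $[ab]$. Hence $I=P$, which is row 0.

**Dominance on both sides.** Now neither denominator is a bracket. By $(*)$, neither the pair nor its conjugate is of type (c).

Suppose the pair lies in a prime $B$. Of the three possibilities in Section 4.2, the second is of type (c) and the first is its conjugate. Only the third remains. By Lemma 3 it is unlinked on both sides, and its labels determine $B$ uniquely. This is row 1.

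Otherwise, $(**)$ leaves at most two components besides $P$. One is $S_j$ or $T_{abc}$, according as the pair is of type (a) or (b). The other arises in the same way from the conjugate pair. In type (b) the two chains differ in both their angle and their square labels, so type (b) cannot accompany type (a) on the other side. We obtain rows 0, 2, 3 and 4, or a pair of type (b) lying in some $\bar T_\tau$.

In the last case, Table 1 applied to $D$ shows that $\tau$ is $\{i,a,b\}$ or, when $n=6$ and $i\ne c$, the complement of $\{a,b,c\}$. Applied to $D'$, it gives $\{k,a,c\}$ or the same complement. The two ways of matching these are rows 5 and 6.

Conversely, each row has a non-standard component. This is clear in rows 0 and 1. In the other rows the pair is linked, while $\Sigma$ contains only one $\lambda$-dominant prime. This proves Theorem 1 apart from the generators of $P$, which we derive next.

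## 5 Symbolic Powers

### 5.1 Two Algebraic Tools

Write $I_r(\varphi)$ for the ideal of $r\times r$ minors of a matrix $\varphi$. The first tool is classical [13], and we include its proof.

**Lemma 4.** *Let $\varphi$ be a $t\times(t+1)$ matrix over a Cohen–Macaulay affine domain $A$. Suppose that $J=I_t(\varphi)$ has height two, and that $\operatorname{ht}I_{t-r+1}(\varphi)\ge r+2$ for $2\le r\le t$. Then every $J^m$ is unmixed.*

*Proof.* The symmetric algebra of $J$ is $A[y_0,\dots,y_t]/(\varphi y)$. Over the locus where $\varphi$ has corank $r$, its fibres have dimension $r+1$. Every stratum with $r\ge1$ therefore has dimension at most $\dim A$. But every component has dimension at least $\dim A+1$.

Thus the algebra is an irreducible, generically reduced complete intersection, and hence a domain. Its degree-$m$ part is $J^m$, which is resolved by the degree-$m$ part of the Koszul complex of $\varphi y$.

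At a prime $\mathfrak p$ where $\varphi$ has corank $r\geq1$, row and column operations reduce $\varphi$ to size $r\times(r+1)$. So $(A/J^m)_{\mathfrak p}$ has projective dimension at most $r+1$. If $\mathfrak p$ is associated to $J^m$, the Auslander–Buchsbaum formula gives $\operatorname{ht}\mathfrak p\le r+1$. The hypothesis forces $r=1$, so $\mathfrak p$ has height two. ∎

**Lemma 5.** *Suppose $I=(D,D')=P\cap Q_1\cap Q_2$, with $\operatorname{ht}(Q_1+Q_2)\ge4$. Suppose also that $J_1=P\cap Q_2$ and $J_2=P\cap Q_1$ have unmixed powers. Then $P=J_1+J_2$ and $P^{(m)}=J_1^m+J_2^m=P^m$.*

*Proof.* Put $N=R/I^m$. We have $I^m=P^{(m)}\cap Q_1^{(m)}\cap Q_2^{(m)}$ and $J_1^m=P^{(m)}\cap Q_2^{(m)}$, and similarly for $J_2$. In terms of local cohomology,
$$H^0_{Q_r}(N)=J_r^m/I^m,\qquad H^0_{Q_1\cap Q_2}(N)=P^{(m)}/I^m .$$
The Mayer–Vietoris sequence contains
$$H^0_{Q_1}(N)\oplus H^0_{Q_2}(N)\longrightarrow H^0_{Q_1\cap Q_2}(N)\longrightarrow H^1_{Q_1+Q_2}(N).$$
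Since $N$ is Cohen–Macaulay of codimension two, $Q_1+Q_2$ has grade at least two on $N$. The last term therefore vanishes. Hence $P^{(m)}=J_1^m+J_2^m\subset P^m$, and the reverse inclusion always holds. ∎

### 5.2 Application to the Singular Primes

We use the height estimates (H1)–(H4) of Appendix A. The primes $S$, $B$ and those of row 0 are complete intersections, so their powers are unmixed. For $T$, $W$ and $C$, Lemma 4 applies to the matrices of Section 4.1 by (H1).

For the other rows, let $Q$ be the first prime listed in $\Sigma$. We exhibit an ideal $J$ of maximal minors such that
$$I\subset J,\qquad QJ\subset I,\qquad J\not\subset Q.\tag{3}$$
Since $J$ is unmixed and $I$ is radical, $J$ is then the intersection of the minimal primes of $I$ other than $Q$.

**Row 1.** Take the minors of
$$\begin{pmatrix}\langle ab\rangle&-\langle ac\rangle&-\langle bd\rangle\\ [cd]&[bd]&[ac]\end{pmatrix},$$
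which are $D$, $-D'$ and $s_{ac}-s_{bd}$. Cramer's rule and Section 4.2 give Eq. (3). Lemma 4 applies by (H4).

**Rows 2 and 3.** Take the matrix with columns $\langle i|K|$, $\langle k|L|$ and $\tilde\lambda_j$. Its minors are $D$, $D'$ and $\langle i|K|L|k\rangle$, up to sign. The Schouten identity gives $QJ\subset I$. The third minor is not in $S_j$, because $u_{i,K},u_{k,L},e_j$ are independent modulo $\Lambda$. Lemma 4 applies by (H2).

**Rows 4, 5 and 6.** Let $x,y\in R^3$ collect the two components of $(\tilde\lambda_a,\tilde\lambda_b,\tilde\lambda_c)$, with signs chosen so that $w=x\times y=([bc],[ca],[ab])$. Put
$$\alpha=(\langle ib\rangle,-\langle ia\rangle,0),\qquad\beta=(-\langle kc\rangle,0,\langle ka\rangle).$$
Then $D=w\cdot\alpha$, $D'=w\cdot\beta$ and $\xi=-|\alpha\times\beta]$. So $J=I+(\xi)$ is the ideal of maximal minors of the $3\times4$ matrix $\varphi=(x,y,\alpha,\beta)$.

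The identity $w\times(\alpha\times\beta)=D'\alpha-D\beta$, together with $w\cdot x=w\cdot y=0$, gives $T_{abc}\,\xi\subset I$. On the generic fibre, $\xi$ is a nonzero linear form, so it is not in $T_{abc}$.

The ideal $I_1(\varphi)$ has height at least six by (H1). The ideal $I_2(\varphi)$ contains $T_{abc}$, $\langle ia\rangle\tilde\lambda_c$, $\langle ib\rangle\tilde\lambda_c$ and $\langle i|a{+}b|$. Its variety therefore lies in
$$V(\tilde\lambda_c,\langle i|a{+}b|)\ \cup\ V\big(T_{abc}+(\langle ia\rangle,\langle ib\rangle)\big).$$
This has codimension at least four by (H2) and (H3), so Lemma 4 applies.

**Conclusion.** In rows 1, 2 and 4 we have $J=P$, whose powers are therefore symbolic. In rows 3 and 5, apply Lemma 5 to $J$ and to the ideal obtained by the parity-conjugate construction. Its height condition is (H1) for row 3, and (H3) with $i=c$ for row 5.

In row 6 we have $J^m=P^{(m)}\cap\bar T_{456}^{(m)}$. The bracket $\langle45\rangle$ lies in $\bar T_{456}$ but not in the $\lambda$-dominant prime $P$. This gives the colon formula. The statement in $\mathcal R$ is proved in Appendix B. Theorems 1 and 2 follow.

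## 6 Ansatz Construction without Gröbner Bases

We now retrace the algorithm of Ref. [1] for a coefficient with numerator $\mathcal N$ and denominator factors in $\mathcal D$.

**Analytic study.** The branches of every pair of poles are read from Tables 1 and 2. Since $I$ is radical and its powers are unmixed,
$$\mathcal N\in(D,D')^m\iff\mathcal N\in P^{(m)}\ \text{ for every minimal prime }P\text{ of }(D,D').$$
This is the partial-fraction criterion of Refs. [1, 4]. Its radicality hypothesis, previously checked pair by pair, always holds in $\mathcal D$.

**Numerical study.** Each branch has birational coordinates $(t,x,y)$, defined over $\mathbb Q$, in which it is given by $x=y=0$. By $(**)$ and parity there are three cases.

- For $Z(v)$, take $x,y$ to be the two components of $|v]$.
- For any other $\lambda$-dominant prime, take $x=D$ and $y=D'$. Once $\lambda$ and the first components of $\tilde\lambda$ are chosen generically, these are independent linear functions of the second components.
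- For $B$, take $x=\langle ab\rangle$ and $y=[cd]$, and solve in the same order.

The spinors are recovered by solving linear equations. Setting $(x,y)=p\,(x',y')$ gives a $p$-adic point near the branch that conserves momentum exactly. No root finding or lifting is needed.

Let $\mathcal N$ have integer coefficients and order $\kappa$ on the branch, and choose integers $(t,x',y')$ uniformly modulo $p$. The valuation of $\mathcal N$ is $\kappa$ unless its lowest-order term in $x,y$, or a denominator of the parametrization, vanishes modulo $p$. This is a fixed nonzero polynomial condition. It holds with probability $O(1/p)$, with a constant depending on $\mathcal N$ and the branch.

**The space of vanishing functions.** By Theorem 2, the condition $\mathcal N\in P^{(\kappa)}$ means membership in the $\kappa$-th power of an ideal with explicit scalar or spinor generators. Projecting onto invariants shows that the allowed numerators are spanned by complete contractions of $\kappa$ generators with further spinors. There are finitely many of these at given mass dimension and little-group weights.

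Solving momentum conservation for two of the $\tilde\lambda$'s reduces all relations among the contractions to comparison of polynomial coefficients. The Ansatz is the intersection of the resulting finite-dimensional spaces over all branches.

## 7 Summary and Outlook

We have obtained the primary decomposition of every pair of denominators in $\mathcal D$, and all symbolic powers of the resulting primes, for every $n\ge6$. Together with the five-point results of Ref. [1], this supplies the codimension-two input of their algorithm for these denominators at every multiplicity $n\ge5$.

Our results do not cover Gram determinants, $\mathrm{tr}_5$ or longer chains, for which non-radical ideals are known to occur [4, 6]. We have also not applied the construction to a new amplitude, and the linear systems of Section 6 still grow with $n$. A natural next case is $\langle i|K|L|j\rangle$, which is again a $2\times2$ determinant at fixed $\lambda$.

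## Appendix A Height Estimates

**(H1)** The ideals $(\tilde\lambda_a,\tilde\lambda_b)$ and $(\lambda_i,\tilde\lambda_j)$ have height four. The ideals $(\tilde\lambda_a,\tilde\lambda_b,\tilde\lambda_c)$ and $(\lambda_i,p_K)$, with $|K|,|K'|\ge3$, have height six. Each variety is a product of an affine space with one or two varieties $X_r$, $r\ge3$, so these follow from $\dim X_r=4r-4$.

Each ideal below contains a square bracket. No square bracket vanishes identically on the rank-one stratum of $\lambda$, which is irreducible of codimension at least three. It therefore suffices to prove the bounds on $X^\circ$.

**(H2)** If $\langle i|K|j]\in\mathcal D$, then $(\tilde\lambda_j,\langle i|K|)$ has height at least four. Where $u_{i,K}$ and $e_j$ are independent modulo $\Lambda$, there are four conditions on the fibre. Where they span a line, there are two, over a base of codimension at least two by Lemma 1. The locus $e_j\in\Lambda$ has codimension $n-2\ge4$.

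**(H3)** If $i\notin\{a,b\}$, then $T_{abc}+(\langle ia\rangle,\langle ib\rangle)$ has height at least four. The two angle brackets cut out $\{\lambda_i=0\}\cup\{\operatorname{rk}\lambda_{\{i,a,b\}}\le1\}$, of codimension two. Let $\rho$ be the rank of the spinors $\lambda$ outside $\{a,b,c\}$. Then $T_{abc}$ has codimension $\rho$ in the fibre. On both components $\rho=2$ generically, so $\rho=1$ requires base codimension at least three. The locus $\rho=0$ has codimension at least six.

**(H4)** For distinct labels, $(\langle ab\rangle,\langle ac\rangle,\langle bd\rangle,[cd])$ has height at least four. The angle brackets cut out a locus of codimension three in $U$. They leave the remaining $n-4\ge2$ spinors unconstrained, so $[cd]$ is generically nondegenerate on each component.

## Appendix B The Exceptional Six-Point Prime

We work on the flag variety $\mathrm{Fl}$ of pairs $\Lambda\subset\Lambda'\subset\mathbb C^6$, where $\Lambda'=\{v:|v]=0\}$ has dimension four [9]. The locus where $\lambda$ and $\tilde\lambda$ both have rank two is a principal $GL_2\times GL_2$ bundle over $\mathrm{Fl}$. Its complement in $X_6$ has codimension three, so regular functions extend across it. Thus the part of $\mathcal R$ of degree $(d,d')$ in angle and square brackets is $H^0(\mathrm{Fl},\mathcal O(d,d'))$.

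Put $\mathcal E=\Lambda'/\Lambda$, so that $\det\mathcal E=\mathcal O(1,-1)$. By the Schouten identity,
$$v_{pqr}=[qr]e_p+[rp]e_q+[pq]e_r$$
defines a section of $\mathcal E(0,1)$. Its zeros lie in $V(T_{pqr})\cup V(\bar T_{\{p,q,r\}^c})$.

**The three minors.** At a general point, or a general point of $V(D)$, a dependence between $v_{123}$ and $v_{156}$ modulo $\Lambda$ must take the form
$$\alpha v_{123}+\beta v_{156}=(k\mapsto\langle4k\rangle),$$
because neither vector has an entry at label 4. The entries at $2,3$ can be matched exactly when $\langle4|2{+}3|1]=0$. The entries at $5,6$ can then be matched by momentum conservation. The entry at $1$ follows by applying $v\mapsto|v]$.

Hence $v_{123}\wedge v_{156}$ is a nonzero section of $\mathcal O(1,1)$ that vanishes on $V(D)$, so it is a constant multiple of $D$. In the same way,
$$v_{123}\wedge v_{246}\propto D',\qquad v_{156}\wedge v_{246}\propto D''=\langle3|2{+}4|6].$$
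The ideal sheaf $\mathcal J=(D,D',D'')$ is therefore locally generated by the minors of a $2\times3$ matrix.

Cramer's rule gives $D''\in P$, since $v_{123}$ does not vanish identically on $V(P)$. By Table 1, $D''$ lies in neither $T_{123}$ nor $\bar T_{456}$. As $\mathcal J$ is unmixed, it is the ideal sheaf of $P$.

The common zeros of $v_{123}$ and $v_{156}$ have codimension at least four. For the two mixed intersections of a $T$ with a $\bar T$, this is (H3). The other two are pulled back from the condition that two triples of spinors sharing one label both have rank at most one, which has codimension four. By Lemma 4, every $\mathcal J^m$ is unmixed. The invariants in $P^{(m)}$ are therefore the sections of the twists of $\mathcal J^m$.

**Global sections.** The Koszul resolution in the proof of Lemma 4 takes the form
$$0\to\mathcal L_2^{\oplus\binom m2}\to(\mathcal E\otimes\mathcal L_1)^{\oplus\binom{m+1}2}\to\mathcal O(-m,-m)^{\oplus\binom{m+2}2}\to\mathcal J^m\to0,$$
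where $\mathcal L_1,\mathcal L_2$ are line bundles and the last map is given by the degree-$m$ monomials in $D,D',D''$. This map is surjective on sections in every twist, provided that $H^1(\mathcal E\otimes\mathcal L)=H^2(\mathcal L)=0$ for all line bundles $\mathcal L$.

Bott's theorem [14] says that the bundle of weight $\mu$ has cohomology only if the entries of $\mu+(5,4,3,2,1,0)$ are distinct. The cohomology then lies in the degree equal to the number of inversions of that sequence. Here the sequence is
$$(x+5,\ x+4,\ y+3+\epsilon,\ y+2,\ w+1,\ w),$$
with $\epsilon=0$ for $\mathcal L$ and $\epsilon=1$ for $\mathcal E\otimes\mathcal L$.

The first two entries are consecutive integers, as are the last two, so inversions occur in pairs. For $\epsilon=0$ the middle entries are also consecutive, and inversions occur in fours. Both required groups vanish. This proves $P^{(m)}\cap\mathcal R=(D,D',D'')^m_{\mathcal R}$.
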